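\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\BD}{\overline{\operatorname{BD}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title[Dimension of spectra and quantum transport]
{On dimension of spectra and quantum transport for
cubic billiard and interval exchange potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a discrete Schr\"odinger operator on $\Z$ whose potential records
the faces hit by a billiard trajectory in a $k$-dimensional cube. For every
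$k\ge2$, almost every direction and every non-constant choice of potential
values, we prove that the spectrum has Hausdorff dimension less than 1 and
that, for every phase, wave packets spread at most like $t^\beta$ with
$\beta<1$. Both exponents are $O(1/\log\lambda)$ at large coupling $\lambda$.

We also prove bounds below 1, for upper box dimension and for transport, for
almost every exchange of an even number of intervals and all potential
values outside two explicit hyperplanes. For an odd number of intervals one
class of permutations is excluded.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cA$ be a finite alphabet, $\Omega\subset\cA^\Z$ a minimal uniquely
ergodic subshift, and $v:\cA\to\R$. The operators
$$
(H_\om\psi)_n=\psi_{n+1}+\psi_{n-1}+v(\om_n)\psi_n,\qquad \om\in\Omega,
$$
on $\ell^2(\Z)$ have a common spectrum $\Sigma$. If the potential is periodic,
$\Sigma$ is a union of intervals and wave packets move at positive speed. For
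quasicrystals one expects a fractal spectrum and slower motion, see the
survey [DEG].

The spectrum has measure zero for Sturmian potentials [BIST], for almost every
interval exchange [DL], and for special codings of almost every translation of
the two-torus [CDFG]. These results rest on Kotani's theorem [Ko] and give no
bound on the dimension.

Much more is known in the Sturmian case, where one has the trace map. At
coupling larger than 20, Liu and Wen [LW] determined the frequencies for which
the Hausdorff dimension is less than 1. Upper bounds on transport at large
coupling are proved in [DT1], [DGLQ]. See [CQ], [AS] for recent results at
almost every frequency. For the Fibonacci and similar potentials,
hyperbolicity of the trace map covers all couplings [C], [DGY].

Sturmian sequences have two standard generalizations: codings of billiards in
a cube, which are the canonical cut-and-project sequences with several
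frequencies, and codings of interval exchanges. Do the dimension gap and the
slow transport persist for them? We show that they do. For cubes of dimension
at least 3, and for typical interval exchanges of genus at least 2, we know of
no published bound below 1 on the dimension of the spectrum, at any coupling.

\head{Notation.} $\HD$ is Hausdorff dimension and $\BD$ is upper box
dimension. A word is {\it legal} if it occurs in a sequence from $\Omega$. We
say that {\it the transport exponent is at most $\beta$} if for every
$s>\beta$ there are $C,\kappa>0$ such that
\begin{equation}
|\langle\delta_n,e^{-itH_\om}\delta_0\rangle|\le C\exp(-|n|^\kappa)
\quad\text{for all }\om\in\Omega,\ t\ge1,\ |n|\ge t^s. \tag{0.1}
\end{equation}
The $p$-th moment of the position is then $O(t^{sp})$ for every $p>0$, with no
averaging in time or phase.

Let $k\ge2$ and let $\theta\in(0,1)^k$ have rationally independent coordinates
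with sum 1. For $x\in\R^k$, a {\it hit with label $i$} is a time $t$ with
$x_i+t\theta_i\in\Z$. If no two hits are simultaneous, their labels, read in
the order of time, form a sequence in $\{1,\dots,k\}^\Z$. The closure of the
set of these sequences and their shifts is the {\it cubic billiard subshift}
$\Omega_\theta$. It is minimal and uniquely ergodic, and for $k=2$ it is
Sturmian.

\head{Theorem A.} {\it Suppose that there are $c_0,\sigma>0$ with
$|m\cdot\theta|\ge c_0|m|^{-\sigma}$ for all $m\in\Z^k\setminus\{0\}$, and that
the continued fraction denominators $q_m$ of $\theta_2/\theta_1$ satisfy
\begin{equation}
\sup_{m\ge1} q_m^{1/m}<\infty. \tag{0.2}
\end{equation}
Then there is $c=c(\theta)>0$ such that for $\Omega=\Omega_\theta$ and every
$v$ with $\lambda:=|v(1)-v(2)|>0$, both $\HD(\Sigma)$ and the transport
exponent are at most}
$$
\frac1{1+c\log(1+\lambda^2/4)}<1 .
$$

For almost every $\theta$ the hypotheses hold for every numbering of the
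coordinates, by L\'evy's theorem on the growth of $q_m$. Theorem A then applies
to every non-constant $v$, with $\lambda=\max v-\min v$.

Next let $\pi$ be an irreducible permutation of $d\ge2$ intervals, labelled by
$\cA$, and let $\Omega$ be generated by the itineraries of an interval exchange
with permutation $\pi$. For almost every vector of lengths, $\Omega$ is minimal
and uniquely ergodic [Ke], [M], [V]. In Section 3 we define a class of
{\it exceptional} permutations, which is empty for even $d$. For every other
$\pi$ we define a polynomial $\Delta_\pi(v)$, which is a product of one or two
non-zero linear forms.

\head{Theorem B.} {\it Let $\pi$ be irreducible and not exceptional. For almost
every vector of lengths and every $v$ with $\Delta_\pi(v)\ne0$ there is
$\beta<1$ such that both $\BD(\Sigma)$ and the transport exponent are at most
$\beta$.}

\medskip
For example, if $\pi$ reverses the order of an even number of intervals, the
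condition is $v(1)-v(2)+v(3)-\dots-v(d)\ne0$.

\head{Remark.} The order $1/\log\lambda$ in Theorem A is attained by the
Fibonacci Hamiltonian [DEGT]. Some condition like (0.2) is needed already for
$k=2$, by [LW]. We prove no lower bounds, and we make no claim for exceptional
$\pi$ or for $\Delta_\pi(v)=0$.

\medskip
Both proofs go through one quantity. For a word $w=w_1\dots w_L$ and
$z\in\mathbb C$, consider the solutions of
$u_{n+1}+u_{n-1}+v(w_n)u_n=zu_n$, $1\le n\le L$. Let $G_z(w)$ be the matrix of
the Hermitian form $\sum_{n=1}^L|u_n|^2$ in the coordinates $(u_1,u_0)$. Put
$$
\tau_z(w)=\sqrt{\det G_z(w)} .
$$
Let $\gamma(z)$ be the Lyapunov exponent and $\cZ=\{E\in\R:\gamma(E)=0\}$.

\head{Theorem 0.1.} {\it Suppose that there are $\e>0$ and $L_0$ such that
\begin{equation}
\tau_E(w)\ge|w|^{1+\e}\quad\text{for all $E\in\R$ and all legal $w$ with }
|w|\ge L_0. \tag{0.3}
\end{equation}
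Then $\HD(\cZ)$ and the transport exponent are at most $1/(1+\e)$.}

\medskip
The function $\tau_E$ is superadditive under concatenation, and the excess is
measured by a distance in the hyperbolic plane. We prove (0.3) by finding a
definite excess at a positive proportion of all scales. It comes from traces
which do not depend on the energy or on the scale. The simplest of them is the
Fricke invariant of the Sturmian theory.

The quantity $\tau$ was used by Killip, Kiselev and Last [KKL], building on the
subordinacy theory of Jitomirskaya and Last. Bessonov and Denisov [BD] measure
the oscillation of a canonical system by similar determinants. Comparing two
legal potentials which agree on long stretches is familiar from Kotani theory,
see [DK]. The passage from resolvents to transport follows [DT2]. The counting
in Lemma 2.2 is close to the proof in [ADZ] that polynomial complexity and
recurrence make the density of states singular.

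\head{Notation.} The letters $c,C$ stand for positive constants whose values
are not fixed. They do not depend on the energy, except in Lemma 2.2. We write
$H_I$ for the restriction of $H_\om$ to an interval $I\subset\Z$.

\section{Gram determinants. Proof of Theorem 0.1.}

Put
$$
T_z(a)=\begin{pmatrix}z-v(a)&-1\\1&0\end{pmatrix},\qquad
T_z(w)=T_z(w_L)\cdots T_z(w_1).
$$
Thus $\gamma(z)=\lim\frac1n\log\|T_z(\om_1\dots\om_n)\|$ for almost every
$\om$. We shall use three standard facts, see also [DF].

\begin{itemize}
\item[(T)] The Thouless formula: $\gamma(z)=\int\log|z-E|\,d\cN(E)$ for all
$z\in\mathbb C$, where $\cN$ is a probability measure on $\Sigma$.
\item[(J)] If $E\in\Sigma$, then $H_\om\phi=E\phi$ has a non-zero bounded
solution for some $\om\in\Omega$, see [J].
\item[(F)] For every $E$ and $\gamma'>\gamma(E)$, the ratio
$\|T_E(w)\|/e^{\gamma'|w|}$ is bounded over all legal $w$, see [F].
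\end{itemize}

Positive definite real $2\times2$ matrices, taken up to scalar factors, form
the hyperbolic plane. The group $SL(2,\R)$ acts by the isometries
$A\mapsto X^tAX$, and $\dist(I,\operatorname{diag}(e^x,e^{-x}))=|x|$. A matrix
with trace $2\cosh(\ell/2)$, $\ell>0$, moves every point by at least $\ell$.
Simultaneous diagonalization gives, with $a=\sqrt{\det A}$ and
$b=\sqrt{\det B}$,
\begin{equation}
\det(A+B)=a^2+b^2+2ab\cosh\dist(A,B). \tag{1.1}
\end{equation}
In particular $\sqrt{\det}$ is superadditive, also on semidefinite matrices.
At a real energy, which we often omit from the notation, we have
\begin{equation}
G(uw)=G(u)+T(u)^tG(w)T(u),\qquad \tau(uw)\ge\tau(u)+\tau(w). \tag{1.2}
\end{equation}

\head{Lemma 1.1.} {\it We have $\tau_z(w)\ge\tau_{\re z}(w)$, and
$\tau_z(w)\ge1$ if $|w|\ge2$. Reversing $w$ does not change $\tau_z(w)$.}

\head{Proof.} Let $\phi,\chi$ be the solutions with initial data $(1,0)$ and
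$(0,1)$. By Lagrange's identity,
$$
\det G_z(w)=\sum_{1\le m<n\le L}|\phi_m\chi_n-\phi_n\chi_m|^2
=\sum_{1\le m<n\le L}|\det(z-H_{[m+1,n-1]})|^2 ,
$$
where the potential is given by $w$ and the empty determinant is 1. The second
equality holds because $n\mapsto\phi_m\chi_n-\phi_n\chi_m$ is a solution equal
to 0 at $m$ and to $\pm1$ at $m+1$. Each determinant on the right is a
polynomial in $z$ with only real zeros. All three assertions follow.\done

\head{Lemma 1.2.} {\it Let $z=E+i\eta$, $\eta\ne0$, and let $\psi$ satisfy
$(H_\om\psi)_n=z\psi_n$ for $m<n\le b$. Suppose that either $b<\infty$ and
$\psi_{b+1}=0$, or $b=\infty$ and $\psi$ is square summable at $+\infty$. Put
$\Psi_n=\sum_{n<j\le b}|\psi_j|^2$. If $m+L\le b$, then}
$$
\Psi_m\ge\bigl(1+2|\eta|\,\tau_E(\om_{m+1}\dots\om_{m+L})\bigr)\Psi_{m+L}.
$$

\head{Proof.} By complex conjugation we may assume $\eta>0$. On the
two-dimensional space of solutions consider the Hermitian forms
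$F_n(u)=-\im(u_{n+1}\overline{u_n})$. The equation gives
$F_{n-1}(u)-F_n(u)=\eta|u_n|^2$. Hence $F_n(\psi)=\eta\Psi_n$, and
$$
F_m=F+\eta G,\qquad\text{where } F=F_{m+L},\quad
G(u)=\sum_{n=m+1}^{m+L}|u_n|^2 .
$$
Use the coordinates $(u_{m+L+1},u_{m+L})$. Transfer matrices have determinant
1, so $\det F_m=\det F=-1/4$ and $\det G=\tau^2$, where
$\tau=\tau_z(\om_{m+1}\dots\om_{m+L})$.

The matrix of $F$ is purely imaginary. So $G=R+\kappa F$, with $R$ real and
positive semidefinite and $\kappa\in\R$. The determinants of $G$ and $F_m$ give
$$
\det R-\kappa^2/4=\tau^2,\qquad \eta^2\det R-(1+\eta\kappa)^2/4=-1/4 .
$$
Therefore $\det R\ge\tau^2$ and $\kappa=2\eta\tau^2\ge0$. For a vector
$\xi=\xi'+i\xi''$ with $\xi',\xi''\in\R^2$,
$$
R(\xi)=R(\xi')+R(\xi'')\ge2\sqrt{\det R}\;|\det(\xi',\xi'')|
\ge2\tau|F(\xi)|.
$$
Since $F(\psi)\ge0$, we obtain $G(\psi)\ge2\tau F(\psi)$, so
$F_m(\psi)\ge(1+2\eta\tau)F(\psi)$. Now apply Lemma 1.1.\done

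\medskip
Assume (0.3). Let $I$ be a finite interval or $\Z$, and let $m,n\in I$. Apply
Lemma 1.2, or its mirror image, $r$ times to $\psi=(H_I-z)^{-1}\delta_m$. Since
$\|\psi\|\le1/|\im z|$, we get
\begin{equation}
|(H_I-z)^{-1}(n,m)|\le\frac{3^{-r/2}}{|\im z|} \tag{1.3}
\end{equation}
whenever $L\ge L_0$, $|\im z|\,L^{1+\e}\ge1$ and $|n-m|>rL$.

\head{Proof of Theorem 0.1.\ Step 1: transport.} Put $\beta=1/(1+\e)$. Let
$s>\beta$, $t\ge1$ and $|n|\ge t^s$. Let $K=2+\max|v|$, so that
$\|H_\om\|\le K$. We have
$$
\langle\delta_n,e^{-itH_\om}\delta_0\rangle
=-\frac1{2\pi i}\oint e^{-itz}(H_\om-z)^{-1}(n,0)\,dz
$$
along the boundary of the rectangle $|\re z|\le2K$, $|\im z|\le1/t$, on which
$|e^{-itz}|\le e$. On the vertical sides the Neumann series bounds the
resolvent entry by $2^{-|n|}$. On the horizontal sides use (1.3) with
$L=\lceil\max(L_0,t^\beta)\rceil\le C|n|^{\beta/s}$. It gives the bound
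$C|n|^{1/s}\exp(-c|n|^{1-\beta/s})$. So (0.1) holds for any
$\kappa\in(0,1-\beta/s)$.

\head{Step 2: dimension.} Let $z=E+i\eta$ with $0<\eta\le1$, and let
$L=\lceil\max(L_0,\eta^{-\beta})\rceil$. The sequence
$(H_\om-z)^{-1}\delta_0$ is non-zero at the origin and solves the equation at
positive sites. By (1.3) it decays at exponential rate at least
$(\log3)/(2L)$. Since $\|T\|=\|T^{-1}\|$ for a transfer matrix,
\begin{equation}
\gamma(E+i\eta)\ge c\,\eta^\beta. \tag{1.4}
\end{equation}
For $E\in\cZ$, (T) gives
$$
\gamma(E+i\eta)=\frac12\int\log\Bigl(1+\frac{\eta^2}{(E-E')^2}\Bigr)d\cN(E')
=\int_0^\infty\frac{\eta^2\,\cN([E-r,E+r])}{r(r^2+\eta^2)}\,dr .
$$
Let $\beta<s<1$. If $r^{-s}\cN([E-r,E+r])$ were bounded, the last integral
would be $O(\eta^s)$, contrary to (1.4). So every $E\in\cZ$ is the centre of
arbitrarily short intervals $B$ with $\cN(B)\ge|B|^s$. Vitali's covering lemma
shows that $\cZ$ has finite $s$-dimensional Hausdorff measure. Hence
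$\HD(\cZ)\le\beta$.\done

\section{Proof of Theorem A.}

We begin with some facts about $\Omega_\theta$. A time interval of length $t$
contains between $t-k$ and $t+k$ hits. Let $Y=\R^{k-1}/\Z^{k-1}$, with
coordinates $y=(y_2,\dots,y_k)$, and put $y_1=0$. For almost every $y$ no two
hits are simultaneous. For such $y$ let $\om(y)$ be the sequence of labels,
with the hit at time 0 in position 0.

Moving the origin to the next label 1 replaces $y$ by $y+\alpha$, where
$\alpha_i=\theta_i/\theta_1$. Thus every position with label 1 corresponds to a
point of the orbit $y+\Z\alpha$. We call the position a {\it visit} to that
point. Positions with label 1 have bounded gaps. The image of Lebesgue measure
under $y\mapsto\om(y)$ is the invariant measure conditioned on $\om_0=1$.

Let $L>k$ be an integer and $\delta=1/(C_0L)$, where $C_0\ge36$ is a large
integer depending only on $\theta$. Cut $Y$ into open cubes of side $\delta$
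along the hyperplanes $y_i\in\delta\Z$. A {\it collision} is a coincidence of
two hits at a time in $[-3L,3L]$. The following hold.

\begin{itemize}
\item[(i)] At least half of the cubes contain no $y$ with a collision.
\item[(ii)] At least half of the grid cubes $Q$ in the coordinates
$(y_3,\dots,y_k)$ are {\it clean}: no $y\in(-\delta,\delta)\times Q$ has a
collision involving a label $\ge3$. (For $k=2$ there is one $Q$, a point.)
\item[(iii)] There is an integer $A=A(\theta)\ge2$ such that any $N\ge L^A$
consecutive positions of $\om(y)$ include at least $cN\delta^{k-1}$ visits to
each cube.
\end{itemize}

Indeed, a collision of labels $i<j$ means that
$y_j+\theta_j(n-y_i)/\theta_i\in\Z$ for an integer $n$ with $|n|\le3L+1$, where
we represent $y_i$ in $(-1,1)$. For fixed $i,j,n$ this determines $y_j$ as an
affine function of $y_i$ with bounded slope. It therefore affects a proportion
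at most $C\delta$ of the cubes in (i) and, if $j\ge3$, of the cubes in (ii).
The total proportion is at most $C\delta L\le1/2$. For (iii), note that
$\alpha$ is Diophantine. By the Erd\H os--Tur\'an--Koksma inequality [KN], any
$M$ consecutive points of an orbit have discrepancy at most $CM^{-c}$. This is
less than $\delta^{k-1}/2$ once $M$ exceeds a fixed power of $L$.

\head{Lemma 2.1.} {\it Under the hypotheses of Theorem A, condition {\rm(0.3)}
holds with $\e=c(\theta)\Lambda$, where $\Lambda=\log(1+\lambda^2/4)$.}

\head{Proof.\ Step 1: the gain from a flip.} Fix $E\in\R$. Let $u=u_1u_2u_3$
consist of three words of the same length $L\ge2$, and write
$\tau_i=\tau(u_i)$. With $B=T(u_1u_2)$ put
$$
D(u)=\dist\bigl(G(u_1),B^tG(u_3)B\bigr),\qquad
g(u)=\tfrac23\log\cosh\tfrac{D(u)}2\ge0 .
$$
By (1.1), the sum of these two matrices has determinant at least
$4\tau_1\tau_3\cosh^2(D(u)/2)$. Hence
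$\tau(u)\ge\tau_2+2\sqrt{\tau_1\tau_3}\cosh(D(u)/2)$. The inequality between
the arithmetic and geometric means of three numbers gives
\begin{equation}
\log\tau(u)\ge\log3+\tfrac13(\log\tau_1+\log\tau_2+\log\tau_3)+g(u).
\tag{2.1}
\end{equation}

Let $u'=u_1u_2'u_3$ arise from $u$ by a {\it flip}, which replaces one factor
$12$ inside $u_2$ by $21$. Put $B'=T(u_1u_2')$. Then $B'B^{-1}$ is conjugate to
$T(21)T(12)^{-1}$. Multiplying out, we find that this matrix has trace
$2+\lambda^2$ for every $E$. Write $2+\lambda^2=2\cosh(\ell/2)$, $\ell>0$. The
points $B^tG(u_3)B$ and $B'^tG(u_3)B'$ are at least $\ell$ apart, so
$D(u)+D(u')\ge\ell$. Since $\log\cosh$ is convex and increasing on
$[0,\infty)$, and $\cosh^2(\ell/4)=1+\lambda^2/4$,
\begin{equation}
g(u)+g(u')\ge\tfrac23\Lambda. \tag{2.2}
\end{equation}

\head{Step 2: good scales.} Call $j$ {\it good} if $L=3^j>k$ and
$3L<q_m\le9L$ for some $m$. For good $j$, the best approximation property of
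convergents gives
\begin{equation}
\dist(n\alpha_2,\Z)>\frac1{2q_m}\ge\frac1{18L}\ge2\delta
\qquad\text{for }0<|n|\le3L. \tag{2.3}
\end{equation}
Every large $q_m$ produces a good $j$. Each $j$ comes from at most four values
of $m$, because $q_{m+4}\ge4q_m$. So by (0.2), for all large $J$ there are at
least $c_1J$ good indices $j<J$, with $c_1=c_1(\theta)>0$.

\head{Step 3: flips are frequent at a good scale.} Fix a sequence $\om=\om(y)$
and put $g_j(n)=g(\om_{n+1}\dots\om_{n+3^{j+1}})$. We claim that if $j$ is
good, $L=3^j$, and $I$ is an interval of $N\ge2L^A$ integers, then
\begin{equation}
\frac1N\sum_{n\in I}g_j(n)\ge c_2\Lambda,\qquad c_2=c_2(\theta)>0. \tag{2.4}
\end{equation}

Let $Q$ be clean, and let $y'$ vary in the connected set
$(-\delta,\delta)\times Q$. A collision of labels 1 and 2 means
$y_2'+n\alpha_2\in\Z$ with $|n|\le3L$. By (2.3) this forces $n=0$ and
$y_2'=0$. So the only hits which can collide are the hit with label 1 at time 0
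and the hit with label 2 at time $-y_2'/\theta_2$. In particular no other hit
lies between these two. The $2L$ hits on each side of this pair occur in
$(-3L,3L)$, and their order is locally constant in $y'$, hence constant.

Consequently there are words $U,W$ of length $2L$, depending only on $Q$, such
that $\om$ reads
$$
\begin{aligned}
&U\,12\,W&&\text{around every visit to }Q^-=(-\delta,0)\times Q,\\
&U\,21\,W&&\text{around every visit to }Q^+=(0,\delta)\times Q .
\end{aligned}
$$
There are $L-1$ ways to place a window of length $3L$ with the central pair
inside its middle third. Each gives two words related by a flip, one for $Q^-$
and one for $Q^+$.

By (iii), the second half of $I$ contains at least $cN\delta^{k-1}$ visits to
each of $Q^-$ and $Q^+$. The corresponding windows $[n+1,n+3L]$ have $n\in I$,
since $L^A\ge3L$. By (2.3), two visits to the slab $|y_2'|<\delta$ are more
than $3L$ apart. So no window is counted twice, even as $Q$ varies. Now (ii)
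and (2.2) give
$$
\sum_{n\in I}g_j(n)\ge
\tfrac12\delta^{-(k-2)}\cdot cN\delta^{k-1}\cdot(L-1)\cdot\tfrac23\Lambda .
$$
As $\delta L=1/C_0$, this is (2.4).

\head{Conclusion.} Let $w$ be a long legal word and $N=\lfloor|w|/2\rfloor$.
Let $J$ be the largest integer with $2\cdot3^{AJ}\le N$. Denote by $a_j$ the
infimum, over all intervals $I$ of $N$ integers, of
$$
\frac1N\sum_{n\in I}\log\tau(\om_{n+1}\dots\om_{n+3^j}).
$$
Lemma 1.1 gives $a_1\ge0$. Averaging (2.1), we get $a_{j+1}\ge a_j+\log3$. For
good $j<J$, (2.4) improves this by $c_2\Lambda$. Thus
$$
a_J\ge(J-1)\log3+c_1c_2\Lambda J .
$$

By minimality $w$ occurs in $\om$. The $N$ blocks of length $3^J$ which start
at its first $N$ positions lie inside $w$. They split into $3^J$ families of
disjoint blocks. By superadditivity and Jensen's inequality,
$3^J\tau(w)\ge Ne^{a_J}$. Therefore
$$
\tau(w)\ge\tfrac13N\exp(c_1c_2\Lambda J).
$$
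Since $J\sim\log|w|/(A\log3)$, this proves (0.3) with
$\e=c_1c_2\Lambda/(2A\log3)$. No constant depended on $E$.\done

\medskip
The spectrum might contain energies with positive Lyapunov exponent. They are
treated separately.

\head{Lemma 2.2.} {\it Under the hypotheses of Theorem A,
$\HD(\Sigma\setminus\cZ)=0$.}

\head{Proof.} Let $\cE_L$ be the set of all eigenvalues of all $H_I$ with
$\om\in\Omega_\theta$ and $|I|\le4L^A$. A legal word of length $n$ lists the
first $n$ hits at positive times for some $x\in[0,1)^k$. It is determined by
the signs of $O(n^2)$ affine functions of $x$, namely differences of hitting
times. So there are $O(n^{2k})$ such words, and $\#\cE_L$ grows at most
polynomially in $L$.

Fix $E\in\Sigma$ with $\gamma=\gamma(E)>0$. We show that
\begin{equation}
\dist(E,\cE_L)\le e^{-\sqrt L}\qquad\text{for all large }L. \tag{2.5}
\end{equation}
For large $L$, the set of $y$ for which the word $\om(y)_1\dots\om(y)_L$ has a
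transfer matrix of norm at least $e^{0.9\gamma L}$ has measure greater than
$1/2$. By (i) this set meets a cube without collisions. On that cube the word
is constant, say $w^*$. By (iii) and minimality, $w^*$ occurs in every legal
word of length $2L^A$.

Place $w^*$ on $[1,L]$. Up to sign, the entries of $T(w^*)$ are
$\det(E-H_{[a,b]})$ with $a\in\{1,2\}$ and $b\in\{L-1,L\}$. Choose $a,b$ for
which the determinant has modulus at least $\frac12e^{0.9\gamma L}$, and let
$n=\lfloor L/2\rfloor$. By Cramer's rule, any solution $\phi$ at energy $E$
satisfies
$$
|\phi_n|\le
\frac{|\det(E-H_{[n+1,b]})|\,|\phi_{a-1}|+|\det(E-H_{[a,n-1]})|\,|\phi_{b+1}|}
{|\det(E-H_{[a,b]})|}.
$$
By (F) with $\gamma'=1.1\gamma$, the right side is at most
$Ce^{-\gamma L/3}\sup|\phi|$.

By (J), after a shift there are $\om$ and a bounded solution $\phi$ with
$\phi_0=1$. Using a copy of $w^*$ on each side of the origin, we find
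$n_-<0<n_+$ with $|n_\pm|\le2L^A$ and $|\phi_{n_\pm}|\le Ce^{-\gamma L/3}$.
Let $I=[n_-+1,n_+-1]$. Then $\|\phi|_I\|\ge1$ and
$\|(H_I-E)\phi|_I\|\le Ce^{-\gamma L/3}$, which gives (2.5).

For each $L_1$, the energies satisfying (2.5) for all $L\ge L_1$ form a set of
Hausdorff dimension zero, since $\#\cE_L\,e^{-s\sqrt L}\to0$ for every $s>0$.
Take the union over $L_1$.\done

\head{Proof of Theorem A.} Lemma 2.1 and Theorem 0.1 give the stated bound for
the transport exponent and for $\HD(\cZ)$. By Lemma 2.2,
$\HD(\Sigma)\le\HD(\cZ)$.\done

\section{Boundary words. Proof of Theorem B.}

We regard $\pi$ as a pair of orders on $\cA$. The {\it top} order is that of
the intervals, and the {\it bottom} order is that of their images. Define a
permutation of the $2d$ symbols $a^{\pm1}$, $a\in\cA$, by
$$
\begin{aligned}
&a\mapsto b^{-1}&&\text{if $b$ comes just after $a$ in the bottom order},\\
&a^{-1}\mapsto b&&\text{if $b$ comes just before $a$ in the top order},\\
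&a\mapsto b&&\text{if $a$ is last at the bottom and $b$ is last at the top},\\
&a^{-1}\mapsto b^{-1}&&\text{if $a$ is first at the top and $b$ is first at
the bottom}.
\end{aligned}
$$
Its cycles are cyclic words $\partial_1,\dots,\partial_\nu$ in the free group
on $\cA$. We call them the {\it boundary words}. Together they use each symbol
exactly once. They describe the boundary of the oriented surface made of one
disc and $d$ bands attached in the two given orders. By the Euler
characteristic, $\nu+d$ is odd.

Signs alternate along the boundary words, except at the two places given by
the last two rules. Cutting at these places produces two alternating words.
Let $\partial'$ be the one which begins with the last top letter, and
$\partial''$ the one which begins with the inverse of the first bottom letter.
Either $\partial'\partial''$ is one boundary word (case I), or $\partial'$ and
$\partial''$ are both boundary words (case II). We call $\pi$
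{\it exceptional} if it is in case II and $\nu=2$. This requires $d$ to be odd.

Extend $v$ to a homomorphism from the free group to $\R$, and put
\begin{equation}
\Delta_\pi(v)=\begin{cases}
v(\partial')\,v(\partial'')&\text{in case I},\\
v(\partial')+v(\partial'')&\text{in case II}.\end{cases} \tag{3.1}
\end{equation}

The linear factors here are non-zero unless $\pi$ is exceptional. Indeed,
suppose in case I that $v(\partial')=0$ for all $v$. Then every letter of
$\partial'$ occurs in it with both signs. The last top letter is among them, so
by the second rule all letters are. This leaves no symbol for $\partial''$, a
contradiction. The same argument, with the first bottom letter and the first
rule, applies to $\partial''$. In case II it shows that
$v(\partial')+v(\partial'')$ vanishes identically only if these two words use
all symbols, that is, only if $\nu=2$.

Extend $T=T_E$ to the free group by $T(a^{-1})=T(a)^{-1}$ and
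$T(uw)=T(w)T(u)$. Let $\mathbf t(E)\in\R^\nu$ be the vector of traces of the
matrices $T(\partial_j)$, and consider the compact set
$$
\mathcal R=\{(2\cos\varphi_1,\dots,2\cos\varphi_\nu):
\varphi_j\in\R,\ \varphi_1+\dots+\varphi_\nu=0\}.
$$

\head{Lemma 3.1.} {\it If $\Delta_\pi(v)\ne0$, the distance from
$\mathbf t(E)$ to $\mathcal R$ has a positive lower bound over $E\in\R$.}

\head{Proof.} We have
$$
T(a)T(b)^{-1}=\begin{pmatrix}1&v(b)-v(a)\\0&1\end{pmatrix},\qquad
T(b)^{-1}T(a)=\begin{pmatrix}1&0\\v(a)-v(b)&1\end{pmatrix}.
$$
So every boundary word whose signs alternate cyclically has trace 2. At a point
of $\mathcal R$ the corresponding angles would lie in $2\pi\Z$.

In case I, $T(\partial')$ is lower unipotent with entry $v(\partial')$, and
$T(\partial'')$ is upper unipotent with entry $-v(\partial'')$. The remaining
trace is $2-\Delta_\pi(v)$, whereas $\mathbf t(E)\in\mathcal R$ would force it
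to be 2. Here $\mathbf t$ does not depend on $E$.

In case II the two remaining traces are $E-v(\partial')$ and
$E+v(\partial'')$. They are different, whereas $\mathbf t(E)\in\mathcal R$
would force them to be equal. So $\mathbf t(\R)$ is a line disjoint from the
compact set $\mathcal R$.\done

\medskip
We recall Rauzy induction, see [Vi]. Compare the last top interval with the
last bottom interval. Let $a$ be the label of the longer one and $b$ that of
the shorter one. Remove the shorter one and take the first return map. If $a$
is last at the top, then $b$ moves to the place just after $a$ in the bottom
order, and its itinerary until return is $ba$. If $a$ is last at the bottom,
then $b$ moves to the place just after $a$ in the top order, and its itinerary
is $ab$. Every other letter is its own itinerary.

After $n$ steps we have an irreducible permutation $\pi^{(n)}$ and
{\it return words} $w_a^{(n)}$, $a\in\cA$. They depend only on the path
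followed in the Rauzy diagram. Every sequence in $\Omega$ is a concatenation of
these words. Put $h(n)=\max_a|w_a^{(n)}|$.

\head{Lemma 3.2.} {\it If $\Delta_\pi(v)\ne0$, there is $\delta_0>0$ such that
for every $n$, every $E\in\R$ and every point of the hyperbolic plane, one of
the matrices $T(w_a^{(n)})$ moves that point by at least $\delta_0$.}

\head{Proof.} First we check that substituting the return words into the
boundary words of $\pi^{(n)}$ gives those of $\pi$, up to conjugacy and order.
It is enough to consider one step.

Suppose $a$ is last at the top. In the old bottom order, let $x$ follow $a$ and
let $y$ precede $b$. If $x\ne b$, the old boundary words contain the pieces
$bax^{-1}$ and $yb^{-1}$. The new ones have $bx^{-1}$ and $yab^{-1}$ in their
place, and are otherwise the same. The substitution $b\to ba$ turns the new
pieces into the old ones. If $x=b$, the permutation is unchanged, and the
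substitution fixes the piece $bab^{-1}$.

Suppose $a$ is last at the bottom, and define $x,y$ by the top order. If
$x\ne b$, the old pieces are $x^{-1}ab$ and $b^{-1}y$, and the new ones are
$x^{-1}b$ and $b^{-1}ay$. The substitution $b\to ab$ turns the new pieces into
the old ones. If $x=b$, it fixes the piece $b^{-1}ab$.

Now suppose all $T(w_a^{(n)})$ move some point by less than $\delta\le1$.
After a common conjugation this point is $I$, and each matrix is within
$C\delta$ of a rotation. Rotations commute, and the boundary words of
$\pi^{(n)}$ use each of the $2d$ symbols once. So the traces of these words,
evaluated on the rotations, form a point of $\mathcal R$. By the first part of
the proof, $\mathbf t(E)$ is within $C\delta$ of $\mathcal R$, with $C$
depending only on $d$. Lemma 3.1 bounds $\delta$ from below.\done

\head{Proof of Theorem B.\ Step 1: a recurrent path.} An irreducible exchange
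with rationally independent lengths is minimal [Ke], and all its return words
grow without bound under induction [Vi]. So eventually every return word
contains every legal word of length two. In particular there is a path
$\Gamma_1$ starting at $\pi$ after which each return word contains every
letter.

At the end vertex of $\Gamma_1$ choose an exchange with rationally independent
lengths. Let $P$ be the set of pairs $ab$ such that the image of the interval
$a$ overlaps the interval $b$. By irreducibility and rational independence, the
top and bottom partitions have no interior endpoint in common. Hence $P$,
viewed as a bipartite graph on two copies of $\cA$, is connected. Let
$\Gamma_2$ be an initial part of the path of this exchange after which every
return word contains every pair from $P$. Put $\Gamma=\Gamma_1\Gamma_2$.

Zorich's acceleration of the induction has an ergodic invariant probability
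measure equivalent to Lebesgue measure. Its matrix cocycle is log-integrable,
with positive top exponent. See [Z], [Vi]. Apply Birkhoff's theorem to the set
of exchanges whose path begins with $\Gamma$, keep every $|\Gamma|$-th visit,
and apply Kingman's theorem to the cocycle. For almost every vector of lengths
we obtain disjoint copies of $\Gamma$ in the path, whose $\Gamma_1$-parts end
at times $m_1<m_2<\dots$, such that
\begin{equation}
\lim_{r\to\infty}\frac1r\log h(m_r)=\chi\in(0,\infty). \tag{3.2}
\end{equation}
By the choice of $\Gamma_1$, every return word at time $m_r$ has length at
least $\max(2,c\,h(m_r))$. Fix such a vector of lengths, and then any $v$ with
$\Delta_\pi(v)\ne0$.

\head{Step 2: condition (0.3).} Fix $E\in\R$ and put
$$
\rho_n=\min_a\frac{\tau(w_a^{(n)})}{|w_a^{(n)}|}.
$$
By (1.2) this sequence is non-decreasing. By Lemma 1.1,
$\rho_{m_1}\ge1/h(m_1)$.

Write $w_a=w_a^{(m_r)}$ and $\rho=\rho_{m_r}$. To the two copies of a letter
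$a$ attach the points
$$
X_a=(T(w_a)^{-1})^t\,G(w_a)\,T(w_a)^{-1},\qquad Y_a=G(w_a).
$$
We claim that $\dist(X_a,Y_b)\ge\delta_0/(4d)$ for some $ab\in P$. Otherwise,
since $P$ is connected, all $2d$ points would be at distance less than
$\delta_0/2$ from one of them. Each $T(w_a)$ takes $X_a$ to $Y_a$, so it would
move that point by less than $\delta_0$. This contradicts Lemma 3.2.

For this pair, (1.1) and (1.2) give
$$
\tau(w_aw_b)^2\ge\rho^2\Bigl((|w_a|+|w_b|)^2
+2|w_a||w_b|\bigl(\cosh\tfrac{\delta_0}{4d}-1\bigr)\Bigr).
$$
The lengths are comparable, so $\tau(w_aw_b)\ge(1+c)\rho|w_aw_b|$. At the end
of $\Gamma_2$, every return word is a concatenation of a bounded number of
return words from time $m_r$, with $w_a,w_b$ adjacent somewhere among them.
This pair makes up a definite proportion of its length. Superadditivity yields
$$
\rho_{m_{r+1}}\ge(1+c_3)\rho_{m_r},
$$
where $c_3>0$ does not depend on $r$ or $E$.

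Let $w$ be a long legal word, and let $r$ be maximal with $h(m_r)\le|w|/4$. At
least half of $w$ is covered by complete return words from time $m_r$. Hence
$\tau(w)\ge c(1+c_3)^r|w|$. By (3.2), $r\sim\chi^{-1}\log|w|$. So (0.3) holds
for some $\e>0$. By Theorem 0.1 the transport exponent is at most
$\beta=1/(1+\e)$.

\head{Step 3: box dimension.} Let $s>\beta$ and let $\eta>0$ be small. Take the
first $r$ for which all return words at time $m_r$ have length at least
$\eta^{-s}$. By (3.2) and the comparability of their lengths,
$h(m_r)\le\eta^{-s-o(1)}$ as $\eta\to0$. Let $\cE$ be the set of eigenvalues of
all $H_I$ for which $I$ carries three consecutive return words from this time.
Then $\#\cE\le3d^3h(m_r)$. It suffices to show that every point of $\Sigma$ is
within $3\eta$ of $\cE$.

Suppose that $E\in\R$ and $\dist(E,\cE)>3\eta$. For any $\om\in\Omega$ and
$m\in\Z$, choose such an interval $I$ with $m$ in its middle word. Let $n$ be
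an endpoint of $I$, so that $|n-m|\ge\eta^{-s}$. The function
$f(z)=(H_I-z)^{-1}(n,m)$ is holomorphic near the disc $|z-E|\le2\eta$, and
$|f|\le1/\eta$ on this disc.

On two thirds of the boundary circle we have $|\im z|\ge\eta$. There (1.3),
with $L=\lceil\eta^{-\beta}\rceil$, gives
$|f|\le\eta^{-1}\exp(-c\eta^{\beta-s})$. Since $\log|f|$ is subharmonic,
$$
|f(E)|\le\eta^{-1}\exp\bigl(-\tfrac23c\,\eta^{\beta-s}\bigr)\le\tfrac14
$$
for small $\eta$.

The value at $m$ of a solution of $H_\om\phi=E\phi$ is a combination of its
values at the two sites adjacent to $I$. Up to sign, the coefficients are the
two resolvent entries just estimated. So a bounded solution satisfies
$|\phi_m|\le\frac12\sup|\phi|$ for every $m$, and must vanish. By (J),
$E\notin\Sigma$.

Thus $\Sigma$ is covered by $\eta^{-s-o(1)}$ intervals of length $6\eta$. As
$s>\beta$ was arbitrary, $\BD(\Sigma)\le\beta$.\done

\begin{thebibliography}{DEGT}

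\bibitem[ADZ]{ADZ} A. Avila, D. Damanik, Z. Zhang, Singular density of states
measure for subshift and quasi-periodic Schr\"odinger operators, Comm. Math.
Phys. 330 (2014).

\bibitem[AS]{AS} Almost sure frequency independence of the transport exponents
of Sturmian Hamiltonians, preprint, arXiv:2612.42248.

\bibitem[BD]{BD} R. Bessonov, S. Denisov, De Branges canonical systems with
finite logarithmic integral, Anal. PDE 14 (2021).

\bibitem[BIST]{BIST} J. Bellissard, B. Iochum, E. Scoppola, D. Testard,
Spectral properties of one-dimensional quasi-crystals, Comm. Math. Phys. 125
(1989).

\bibitem[C]{C} S. Cantat, Bers and H\'enon, Painlev\'e and Schr\"odinger, Duke
Math. J. 149 (2009).

\bibitem[CDFG]{CDFG} J. Chaika, D. Damanik, J. Fillman, P. Gohlke, Zero measure
spectrum for multi-frequency Schr\"odinger operators, arXiv:2009.11946.

\bibitem[CQ]{CQ} J. Cao, Y. Qu, Simon's conjecture holds almost surely for
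Sturmian Hamiltonians, preprint, arXiv:2612.41955.

\bibitem[DEG]{DEG} D. Damanik, M. Embree, A. Gorodetski, Spectral properties of
Schr\"odinger operators arising in the study of quasicrystals, arXiv:1210.5753.

\bibitem[DEGT]{DEGT} D. Damanik, M. Embree, A. Gorodetski, S. Tcheremchantsev,
The fractal dimension of the spectrum of the Fibonacci Hamiltonian, Comm. Math.
Phys. 280 (2008).

\bibitem[DF]{DF} D. Damanik, J. Fillman, One-Dimensional Ergodic Schr\"odinger
Operators I. General Theory, Amer. Math. Soc., 2022.

\bibitem[DGLQ]{DGLQ} D. Damanik, A. Gorodetski, Q.-H. Liu, Y.-H. Qu, Transport
exponents of Sturmian Hamiltonians, J. Funct. Anal. 269 (2015).

\bibitem[DGY]{DGY} D. Damanik, A. Gorodetski, W. Yessen, The Fibonacci
Hamiltonian, Invent. Math. 206 (2016).

\bibitem[DK]{DK} D. Damanik, R. Killip, Ergodic potentials with a discontinuous
sampling function are non-deterministic, Math. Res. Lett. 12 (2005).

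\bibitem[DL]{DL} D. Damanik, D. Lenz, Zero-measure Cantor spectrum for
Schr\"odinger operators with low-complexity potentials, J. Math. Pures Appl. 85
(2006).

\bibitem[DT1]{DT1} D. Damanik, S. Tcheremchantsev, Upper bounds in quantum
dynamics, J. Amer. Math. Soc. 20 (2007).

\bibitem[DT2]{DT2} D. Damanik, S. Tcheremchantsev, Quantum dynamics via complex
analysis methods: general upper bounds without time-averaging and tight lower
bounds for the strongly coupled Fibonacci Hamiltonian, J. Funct. Anal. 255
(2008).

\bibitem[F]{F} A. Furman, On the multiplicative ergodic theorem for uniquely
ergodic systems, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).

\bibitem[J]{J} R. Johnson, Exponential dichotomy, rotation number, and linear
differential operators with bounded coefficients, J. Differential Equations 61
(1986).

\bibitem[Ke]{Ke} M. Keane, Interval exchange transformations, Math. Z. 141
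(1975).

\bibitem[KKL]{KKL} R. Killip, A. Kiselev, Y. Last, Dynamical upper bounds on
wavepacket spreading, Amer. J. Math. 125 (2003).

\bibitem[KN]{KN} L. Kuipers, H. Niederreiter, Uniform Distribution of
Sequences, Wiley, 1974.

\bibitem[Ko]{Ko} S. Kotani, Jacobi matrices with random potentials taking
finitely many values, Rev. Math. Phys. 1 (1989).

\bibitem[LW]{LW} Q.-H. Liu, Z.-Y. Wen, Hausdorff dimension of spectrum of
one-dimensional Schr\"odinger operator with Sturmian potentials, Potential
Anal. 20 (2004).

\bibitem[M]{M} H. Masur, Interval exchange transformations and measured
foliations, Ann. of Math. 115 (1982).

\bibitem[V]{V} W. Veech, Gauss measures for transformations on the space of
interval exchange maps, Ann. of Math. 115 (1982).

\bibitem[Vi]{Vi} M. Viana, Ergodic theory of interval exchange maps, Rev. Mat.
Complut. 19 (2006).

\bibitem[Z]{Z} A. Zorich, Finite Gauss measure on the space of interval
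exchange transformations. Lyapunov exponents, Ann. Inst. Fourier 46 (1996).

\end{thebibliography}

\end{document}
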